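\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\CC {{\mathbb C}}
\def\R {{\mathbb R}}
\def\H {{\mathcal H}}
\def\D {{\mathfrak D}}
\def\Re {\mathfrak{Re\,}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\AND {\qquad\text{and}\qquad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Timoshenko systems and their characteristic equation]
{Exponential stability of abstract Timoshenko\\ systems via the characteristic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danese, Dell'Oro and Pata proved that the system
$$
\begin{cases}
\rho_1\ddot\varphi + a A^{\frac12}(A^{\frac12}\varphi+\psi)=0\\
\rho_2\ddot\psi + bA\psi + a(A^{\frac12}\varphi+\psi)-\delta A^\gamma\theta=0\\
\rho_3\dot\theta + cA\theta+\delta A^\gamma\dot\psi=0
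\end{cases}
$$
is exponentially stable exactly when $a/\rho_1=b/\rho_2$ and $\gamma=\frac12$,
whatever the spectrum of the unbounded strictly positive selfadjoint operator $A$.
We give a short proof, in which both implications are read off one scalar equation.
No auxiliary energy functionals, resolvent estimates or approximate eigenvectors are used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $A$ be an unbounded selfadjoint operator on a separable real Hilbert space
$(H,\|\cdot\|)$, with
$$\alpha_0=\min\sigma(A)>0.$$
The inverse of $A$ is not required to be compact. Given $\gamma\in\R$ and
constants $\rho_1,\rho_2,\rho_3,a,b,c,\delta>0$, we study the thermoelastic system of Timoshenko type
\begin{equation}
\label{SYS}
\begin{cases}
\rho_1\ddot\varphi + a A^{\frac12}(A^{\frac12}\varphi+\psi)=0,\\
\rho_2\ddot\psi + bA\psi + a(A^{\frac12}\varphi+\psi)-\delta A^\gamma\theta=0,\\
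\rho_3\dot\theta + cA\theta+\delta A^\gamma\dot\psi=0.
\end{cases}
\end{equation}
Its finite energy solutions are described by a contraction semigroup $S(t)$.
Since the works of Soufyane~\cite{SOU} and of Mu\~noz Rivera and Racke~\cite{MRR},
the decay of partially damped Timoshenko beams is known to depend on the number
$$\chi=\frac{a}{\rho_1}-\frac{b}{\rho_2}.$$
Our purpose is to give a simpler proof of the main result of
Danese, Dell'Oro and Pata~\cite{DDP}.

\begin{thm}
There exist $K\geq1$ and $\kappa>0$ such that $\|S(t)\|\leq K\e^{-\kappa t}$ for all $t\geq 0$
if and only if
$$\chi=0\AND\gamma=\frac12.$$
\end{thm}

The proof in~\cite{DDP}, the only one we know of in this generality, has three separate parts.
The semigroup is obtained from the Lumer--Phillips Theorem, by solving the resolvent equation explicitly.
Sufficiency follows by balancing three auxiliary energy functionals, in the spirit of~\cite{MRR}.
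Necessity is proved by testing the resolvent on approximate eigenvectors of $A$,
and controlling the resulting errors in three cases.

\smallskip
Here we represent $S(t)$ as the multiplication by a family of $5\times5$ contraction matrices.
For contractions of a fixed size, the eigenvalues control the decay uniformly.
The theorem thus becomes a statement on the roots $\lambda$ of a quintic, depending on $\alpha\in\sigma(A)$.
The key point is to write the quintic equation in the form
$$\zeta^2+g\zeta+k^2=0,\qquad\text{where}\qquad \zeta=\lambda+\frac{p^2}{\lambda}.$$
Here $p^2=a\alpha/\rho_1$ and $k^2=a/\rho_2$, while $\chi$ and $\gamma$ enter only through
the ``damping coefficient'' $g=g(\lambda)$. Sufficiency is obtained by taking real parts, and necessity
by looking at the sum of the roots and at the logarithmic derivative at $\lambda=\i p$.
The roots are never computed or expanded.

\smallskip
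The reduction to matrices is classical, and we prove it only for completeness.
For matrix multiplication semigroups we refer to~\cite{HOL} and \cite[Chapter A-III]{NAG};
the estimate of matrix powers through the Schur form goes back to Henrici~\cite{HEN}.
The works closest in method are \cite{DLP,DP,GGH}, where the decay of abstract damped wave
equations is related to the roots of a quadratic depending on $\alpha\in\sigma(A)$,
and~\cite{IHK}, where the frictionally damped Timoshenko system on the line is studied
through its Fourier symbol in energy variables.
The frequency $p$ is also one of the two test frequencies used in~\cite{DDP}.

\begin{remark}
Our argument needs all the operators in~\eqref{SYS} to be functions of $A$.
It does not replace energy functionals in nonlinear problems, nor does it cover the
classical beam with full Dirichlet conditions, for which see~\cite{LIM}.
\end{remark}

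\subsection*{Plan of the paper}
After fixing the notation in \S\ref{S2}, we construct $S(t)$ and determine its growth bound
in \S\ref{S3}. The characteristic equation is written in \S\ref{S4}.
The two halves of the theorem are proved in \S\ref{S5} and \S\ref{S6}.

\section{Functional Setting}
\label{S2}

\noindent
The framework is that of~\cite{DDP}. For $r\in\R$, let $H^r$ be the space $\D(A^{\frac r2})$
with norm $\|A^{\frac r2}\cdot\|$, completed if $r<0$. For a vector
$$z=(\varphi,\tilde\varphi,\psi,\tilde\psi,\theta)\in\H=H^1\times H\times H^1\times H\times H,$$
we introduce the energy variables
$$
Jz=\big(\sqrt a\,(A^{\frac12}\varphi+\psi),\ \sqrt{\rho_1}\,\tilde\varphi,\
\sqrt b\,A^{\frac12}\psi,\ \sqrt{\rho_2}\,\tilde\psi,\ \sqrt{\rho_3}\,\theta\big).
$$
The map $J$ is a bijection of $\H$ onto the orthogonal sum of five copies of $H$,
and the energy norm of $z$ is by definition the norm of $Jz$.
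System~\eqref{SYS} reads $\dot z=Lz$, where
$$
Lz=
\begin{pmatrix}
\tilde\varphi\\
-\frac{a}{\rho_1}A^{\frac12}(A^{\frac12}\varphi+\psi)\\
\tilde\psi\\
\frac1{\rho_2}A(\delta A^{\gamma-1}\theta-b\psi)-\frac a{\rho_2}(A^{\frac12}\varphi+\psi)\\
-\frac1{\rho_3}A(c\theta+\delta A^{\gamma-1}\tilde\psi)
\end{pmatrix}
$$
and $\D(L)$ consists of those $z\in\H$ for which
$$
\tilde\varphi,\,\tilde\psi\in H^1\AND
\varphi,\ \ \delta A^{\gamma-1}\theta-b\psi,\ \ c\theta+\delta A^{\gamma-1}\tilde\psi\,\in H^2.
$$
These five conditions, one for each row, say exactly that $Lz\in\H$.

\smallskip
From now on, spaces and operators are complexified without change of notation.
Nothing is lost: a semigroup generated by the complexified $L$ commutes with conjugation,
so it restricts to a semigroup on the real space, with generator $L$ and the same operator norms.

We use the Spectral Theorem in the following form (see \cite[Theorem VIII.4]{RS}).
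Up to a unitary equivalence, $H=L^2(X)$ for some finite measure space $X$, and $A$ is the multiplication,
with maximal domain, by a measurable function $\alpha:X\to\sigma(A)$ with essential range $\sigma(A)$.
Then $H^r$ is the space of measurable $u$ with $\alpha^{\frac r2}u\in L^2(X)$, and
$$J:\H\to L^2(X;\CC^5)$$
is unitary. We write $|\cdot|$ for the Euclidean norm of $\CC^5$ and for the induced matrix norm.

\section{The Contraction Semigroup}
\label{S3}

\noindent
For $\alpha\in\sigma(A)$, define the positive numbers
$$
p=\sqrt{\frac{a\alpha}{\rho_1}},\qquad q=\sqrt{\frac{b\alpha}{\rho_2}},\qquad
k=\sqrt{\frac a{\rho_2}},\qquad d=\frac{\delta\alpha^\gamma}{\sqrt{\rho_2\rho_3}},\qquad
m=\frac{c\alpha}{\rho_3},
$$
and the matrix
$$
M_\alpha=
\begin{pmatrix}
0&p&0&k&0\\
-p&0&0&0&0\\
0&0&0&q&0\\
-k&0&-q&0&d\\
0&0&0&-d&-m
\end{pmatrix}.
$$
Setting $M(x)=M_{\alpha(x)}$, the definitions give $JLz=MJz$ pointwise on $X$. Hence $JLJ^{-1}$ is the
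multiplication by $M$, with domain $\{u\in L^2:Mu\in L^2\}$.
Since $M_\alpha+M_\alpha^*\leq0$, we have
\begin{equation}
\label{CONTR}
|\e^{tM_\alpha}|\leq1,\quad\forall t\geq0.
\end{equation}

\begin{proposition}
\label{GEN}
The operator $L$ generates the contraction semigroup $S(t)=J^{-1}\e^{tM}J$, and
\begin{equation}
\label{NORM}
\|S(t)\|=\sup_{\alpha\in\sigma(A)}|\e^{tM_\alpha}|.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{CONTR} and dominated convergence, multiplication by $\e^{tM}$ is a strongly continuous
contraction semigroup on $L^2(X;\CC^5)$. The quotient $t^{-1}(\e^{tM}u-u)$ tends pointwise to $Mu$
as $t\to0$, and by~\eqref{CONTR} it is dominated by $|Mu|$. So it converges in $L^2$ if and only if
$Mu\in L^2$, and the generator is $JLJ^{-1}$. The norm of the multiplication by $\e^{tM}$ is the
essential supremum of $|\e^{tM(x)}|$. This gives~\eqref{NORM}, because $\alpha\mapsto\e^{tM_\alpha}$ is continuous.
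\end{proof}

Let now
$$\omega=\sup\big\{\Re\lambda:\ \lambda\text{ is an eigenvalue of }M_\alpha\text{ for some }\alpha\in\sigma(A)\big\}.$$
By~\eqref{CONTR}, we know that $\omega\leq0$.

\begin{proposition}
\label{CRIT}
There is $C>0$ such that
$$\e^{\omega t}\leq\|S(t)\|\leq C(1+t)^4\e^{\omega t},\quad\forall t\geq0.$$
In particular, $S(t)$ is exponentially stable if and only if $\omega<0$.
\end{proposition}

\begin{proof}
The lower bound follows from~\eqref{NORM}, since the norm of a matrix is at least its spectral radius.
For the upper bound, choose an orthonormal basis of $\CC^5$ in which
$$\e^{M_\alpha}=D+N,$$
with $D$ diagonal and $N$ strictly upper triangular. Then $|D|\leq\e^\omega\leq 1$, and so
$|N|\leq2$ by~\eqref{CONTR}. In the expansion of $(D+N)^n$, every product with five or more factors $N$ vanishes.
Therefore
$$|\e^{nM_\alpha}|\leq\sum_{j=0}^4\binom nj2^j\e^{\omega(n-j)},\quad n=0,1,2,\ldots$$
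The right-hand side does not depend on $\alpha$, so it bounds $\|S(n)\|$, and hence also $\|S(t)\|$ for $n\leq t<n+1$.
\end{proof}

\section{The Characteristic Equation}
\label{S4}

\noindent
Expanding $P_\alpha(\lambda)=\det(\lambda-M_\alpha)$ along the last row, we find
\begin{equation}
\label{POL}
P_\alpha(\lambda)=(\lambda+m)\big[(\lambda^2+p^2)(\lambda^2+q^2)+k^2\lambda^2\big]+d^2\lambda(\lambda^2+p^2).
\end{equation}
Note that $P_\alpha(0)\neq0$. Since $q^2=p^2-\chi\alpha$, for $\lambda\neq0,-m$ we can write
\begin{equation}
\label{KEY}
\frac{P_\alpha(\lambda)}{\lambda^2(\lambda+m)}=\zeta^2+g\zeta+k^2,
\end{equation}
where
$$
\zeta=\zeta(\lambda)=\lambda+\frac{p^2}\lambda\AND
g=g(\lambda)=\frac{d^2}{\lambda+m}-\frac{\chi\alpha}\lambda.
$$
We also record that
\begin{equation}
\label{RATIO}
\frac{d^2}m=\eta\,\alpha^{2\gamma-1}\qquad\text{with}\qquad\eta=\frac{\delta^2}{c\rho_2},
\end{equation}
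and that $1/p$, $1/m$ and $p/m$ are bounded on $\sigma(A)$, because $\alpha\geq\alpha_0$.

\section{Exponential Stability}
\label{S5}

\noindent
We first prove that the two conditions are sufficient.

\begin{theorem}
If $\chi=0$ and $\gamma=\frac12$, then $S(t)$ is exponentially stable.
\end{theorem}

\begin{proof}
Otherwise $\omega=0$ by Proposition~\ref{CRIT}, so there are $\alpha_n\in\sigma(A)$ and roots
$\lambda_n\neq 0$ of $P_{\alpha_n}$ with $\Re\lambda_n\to0$. We drop the index; all bounds and limits refer to $n\to\infty$.
Since $1/m$ is bounded,
\begin{equation}
\label{ONE}
\Re(1+\lambda/m)\to1.
\end{equation}
Hence $\lambda\neq-m$ for large $n$, and
$$g=\frac{\eta}{1+\lambda/m}$$
is bounded. By~\eqref{KEY} we have $\zeta\neq0$, and
$$
\zeta+\frac{k^2}\zeta=-g,\qquad\quad\frac\lambda p+\frac p\lambda=\frac\zeta p.
$$
Two complex sequences with bounded sum and constant product are both bounded.
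Thus the first equality shows that $\zeta$ and $1/\zeta$ are bounded, and then the second one
shows that $\lambda/p$ and $p/\lambda$ are bounded. Taking real parts in both equalities, we get
$$
-\Re g=\Big(1+\frac{k^2}{|\zeta|^2}\Big)\Re\zeta
=\Big(1+\frac{k^2}{|\zeta|^2}\Big)\Big(1+\frac{p^2}{|\lambda|^2}\Big)\Re\lambda\to0.
$$
As $\lambda/m=(\lambda/p)(p/m)$ is bounded, it follows that
$$\eta\,\Re(1+\lambda/m)=|1+\lambda/m|^2\,\Re g\to0,$$
which contradicts~\eqref{ONE}.
\end{proof}

\begin{remark}
For arbitrary $\chi$ and $\gamma$, a purely imaginary root $\lambda$ would make $\zeta$, and hence
$g=-\zeta-k^2/\zeta$, purely imaginary. This is impossible, since on the imaginary axis
$\Re g=d^2m/|\lambda+m|^2>0$. So $\e^{tM_\alpha}\to0$ for each $\alpha$, and dominated convergence gives
$S(t)z\to0$ for every $z\in\H$. In~\cite{DDP} this is obtained when $A^{-1}$ is compact or $\gamma\in[\frac12,1]$.
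\end{remark}

\section{Lack of Exponential Stability}
\label{S6}

\noindent
It remains to exclude all the other values of the parameters.

\begin{theorem}
If $S(t)$ is exponentially stable, then $\chi=0$ and $\gamma=\frac12$.
\end{theorem}

\begin{proof}
By Proposition~\ref{CRIT}, $\kappa=-\omega>0$. For every $\alpha\in\sigma(A)$, the roots
$\lambda_1,\ldots,\lambda_5$ of $P_\alpha$, counted with multiplicity, satisfy
$$\Re\lambda_j\leq-\kappa.$$
Since $A$ is unbounded, we may let $\alpha\to\infty$ within $\sigma(A)$.

\medskip
\noindent
$\bullet$ {\bf Step 1: $\gamma\geq\frac12$.}
The sum of the roots is the trace of $M_\alpha$, namely $-m$. Hence $m\geq5\kappa$, and
$\Re\lambda_j\geq4\kappa-m$ for every $j$. So the negative number $\lambda=\kappa-m$ lies to the left of all
real roots of $P_\alpha$, which is a real monic polynomial of odd degree. By~\eqref{POL}, where now $\lambda+m=\kappa$,
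$$0>P_\alpha(\lambda)\geq\lambda(\lambda^2+p^2)(\kappa\lambda+d^2).$$
Thus $\kappa\lambda+d^2>0$, that is,
$$\frac{d^2}{m}>\kappa-\frac{\kappa^2}m.$$
Letting $\alpha\to\infty$, we deduce from~\eqref{RATIO} that $\gamma\geq\frac12$.

\medskip
\noindent
$\bullet$ {\bf Step 2: $\gamma\leq\frac12$ and $\chi=0$.}
We take the logarithmic derivative of~\eqref{KEY} at $\lambda=\i p$. Since $\zeta(\i p)=0$ and $\zeta'(\i p)=2$,
this gives
$$\sum_{j=1}^5\frac1{\i p-\lambda_j}-\frac2{\i p}-\frac1{\i p+m}=\frac{2g(\i p)}{k^2}.$$
The left-hand side has modulus at most $5/\kappa+3/p$. Therefore
\begin{equation}
\label{GIP}
g(\i p)=\frac{d^2}{m+\i p}+\i\chi\sqrt{\frac{\rho_1\alpha}a}
\end{equation}
is bounded on $\sigma(A)$. Its real part equals
$$\frac{d^2m}{m^2+p^2}=\frac{\eta\,\alpha^{2\gamma-1}}{1+(p/m)^2},$$
so $\gamma\leq\frac12$. But then the first term on the right of~\eqref{GIP}, whose modulus is at most $d^2/m$,
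is bounded. The second term must be bounded too, which forces $\chi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDP}
V. Danese, F. Dell'Oro and V. Pata,
{\it Stability analysis of abstract systems of Timoshenko type},
J. Evol. Equ. {\bf 16} (2016), 587--615; arXiv:1504.00804.

\bibitem{LIM}
P.R. de Lima,
{\it Lack of exponential stability for thermoelastic Timoshenko and Bresse systems with full
homogeneous Dirichlet boundary conditions},
arXiv:2610.15890.

\bibitem{DLP}
F. Dell'Oro, L. Liverani and V. Pata,
{\it Abstract damped wave equations: the optimal decay rate},
arXiv:2304.05816.

\bibitem{DP}
F. Dell'Oro and V. Pata,
{\it Second order linear evolution equations with general dissipation},
arXiv:1811.07667.

\bibitem{GGH}
M. Ghisi, M. Gobbino and A. Haraux,
{\it Finding the exact decay rate of all solutions to some second order evolution equations with dissipation},
arXiv:1411.6761.

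\bibitem{HEN}
P. Henrici,
{\it Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices},
Numer. Math. {\bf 4} (1962), 24--40.

\bibitem{HOL}
A. Holderrieth,
{\it Matrix multiplication operators generating one parameter semigroups},
Semigroup Forum {\bf 42} (1991), 155--166.

\bibitem{IHK}
K. Ide, K. Haramoto and S. Kawashima,
{\it Decay property of regularity-loss type for dissipative Timoshenko system},
Math. Models Methods Appl. Sci. {\bf 18} (2008), 647--667.

\bibitem{MRR}
J.E. Mu\~noz Rivera and R. Racke,
{\it Mildly dissipative nonlinear Timoshenko systems -- global existence and exponential stability},
J. Math. Anal. Appl. {\bf 276} (2002), 248--278.

\bibitem{NAG}
R. Nagel (ed.),
{\it One-parameter semigroups of positive operators},
Lecture Notes in Mathematics 1184, Springer-Verlag, Berlin, 1986.

\bibitem{RS}
M. Reed and B. Simon,
{\it Methods of modern mathematical physics. I. Functional analysis},
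Academic Press, New York, 1980.

\bibitem{SOU}
A. Soufyane,
{\it Stabilisation de la poutre de Timoshenko},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 328} (1999), 731--734.

\end{thebibliography}

\end{document}
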